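# Gravitational-wave dispersion at finite frequency: General relativity, screened theories of gravity and the transparency of near-field lenses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matter along the line of sight gives gravitational waves (GWs) a frequency-dependent phase, known as lens-induced dispersion (LID). It has been argued that screened scalar fields enhance LID so strongly that the Earth could reflect GWs below a critical frequency. We study this problem without the short-wave or paraxial approximations, keeping the tensor structure, the scalar wave and the response of the lens. In general relativity (GR) we obtain the tidal field at any point and frequency, to first order in $G$, for any static pressureless lens. For a spherical lens with any conformal coupling and scalar potential, we derive the complete $1/f$ phase at the same order. The scalar affects the accumulated phase only through stress-energy, so screening does not enhance it. We then prove a nonperturbative bound on the scattering of a gauge-invariant curvature component. For the Earth the bound is about $1.5\times10^{-6}$ at 100 Hz and decreases at lower frequencies, which excludes a critical frequency. A separate bound limits the energy lost to scalar and fluid modes.

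## I. Introduction

GWs cross cosmological distances with their phase intact, so their propagation is a precise test of gravity. Lenses add to this test because they break the symmetries that separate tensor perturbations from other fields. This matters for screened theories such as the symmetron [1], whose scalar field varies rapidly near dense bodies.

Corrections to geometric optics were developed for GR in [2, 3] and for Brans–Dicke theory in [4], where the leading correction, a phase proportional to $1/f$, was named LID. Menadeo, Giardino and Zumalacárregui (MGZ) [5] applied the method to a homogeneous sphere. They found a GR phase proportional to the column density, and a symmetron phase larger by many orders of magnitude. From a one-dimensional barrier model they inferred a critical frequency below which the Earth or the Moon blocks GWs. Their calculation omits scalar waves, and their revised version describes the near-field estimates as exploratory. They left a three-dimensional, finite-frequency treatment open.

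Parts of such a treatment exist. Peters [6] solved the scattering of GWs by a point mass to first order in $G$. For scalar test waves, the $1/f$ phase is known for lenses containing matter [7, 8], and three-dimensional Born calculations are available [9]. Tensor waves in GR have been studied by higher-order geometric optics [10] and numerically [11]. Beyond GR, Ref. [12] treats wave optics with a phenomenological curvature coupling. The closest work is that of Gao et al. [13], on the exterior of a lens with a massless, unscreened scalar. They analyze the axial potential and set up the transport equation for the first correction, but leave the observable phase, the polar sector and the interior open.

Here we compute the curvature at the detector, including for lenses that the wave crosses. We correct the GR formula of MGZ, extend it to finite frequency, and replace their symmetron result with an explicit formula valid for all conformal couplings. We also show that blocking does not occur. To our knowledge, the near-zone tidal field (18), the spin-2 phases (22) and (26), and the bounds (31), (33) and (36) are new.

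Section II sets up the equations and the observable. Section III explains how the conformal coupling enters. Section IV computes the dispersion, Sec. V treats blocking, and Sec. VI concludes. We use $\hbar=c=1$, signature $(-+++)$, $M_{\rm P}^{-2}=8\pi G$ and $\omega=2\pi f$.

## II. General formalism for GW propagation

We consider the Einstein-frame action

$$
S=\int d^4x\sqrt{-g}\left[\frac{M_{\rm P}^2}{2}\mathcal R-\frac12(\nabla\phi)^2-V(\phi)\right]+S_{\rm m}[A^2(\phi)g_{\mu\nu}], \tag{1}
$$

with $A>0$ and with $V=0$ far from the lens. The lens is a static perfect fluid with subluminal sound speed. Its density $\rho$ and pressure $p$ are Einstein-frame quantities, equal to $A^4$ times the Jordan-frame ones. Writing $\phi_\mu=\nabla_\mu\phi$, the metric equation is

$$
\mathcal R_{\mu\nu}=8\pi G\left[\phi_\mu\phi_\nu+(\rho+p)u_\mu u_\nu\right]+\Lambda g_{\mu\nu},\qquad \Lambda\equiv8\pi G\left[V+\tfrac12(\rho-p)\right]. \tag{2}
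$$

Let $H_{\mu\nu}$ be the metric perturbation in de Donder gauge, with no condition on its trace. In this gauge $\delta\mathcal R_{\mu\nu}=-\frac12\Box H_{\mu\nu}-\mathcal R_{\mu\alpha\nu\beta}H^{\alpha\beta}+\mathcal R^\alpha{}_{(\mu}H_{\nu)\alpha}$. Varying Eq. (2) gives

$$
\Box H_{\mu\nu}+2\mathcal R_{\mu\alpha\nu\beta}H^{\alpha\beta}=S_{\mu\nu}, \tag{3}
$$

$$
S_{\mu\nu}=16\pi G\Big\{\phi^\alpha\phi_{(\mu}H_{\nu)\alpha}+(\rho+p)u^\alpha u_{(\mu}H_{\nu)\alpha}-2\phi_{(\mu}\delta\phi_{\nu)}-\delta[(\rho+p)u_\mu u_\nu]\Big\}-2g_{\mu\nu}\delta\Lambda . \tag{4}
$$

The two mass-like terms $\Lambda H_{\mu\nu}$ have cancelled by the background equation.

### A. Weak-field expansion

Until Sec. V we work to first order in $G$, holding $A$, $V$ and the equation of state fixed. We do not expand in $A-1$ or in the wavelength. The background is

$$
ds^2=-(1+2\Phi)dt^2+(1-2\Psi)d\mathbf x^2 . \tag{5}
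$$

This form covers any pressureless lens in GR and any spherical lens in the theory (1). The potentials obey $\nabla^2\Psi=4\pi G\varepsilon$ and $\nabla^2\Phi=4\pi G(\varepsilon+P)$, where the total energy density and the trace of the spatial stress are

$$
\varepsilon=\rho+\tfrac12|\nabla\phi|^2+V,\qquad P=3p-\tfrac12|\nabla\phi|^2-3V . \tag{6}
$$

The incident wave is $h_{ij}=m_im_je^{i\theta}$, with $\theta=\omega(z-t)$ and $\mathbf m=(\hat{\mathbf x}\pm i\hat{\mathbf y})/\sqrt2$. There is no incident scalar wave. Tensor components refer to the static orthonormal frame, and subscripts on $\Phi$ and $\Psi$ denote derivatives. The connection and curvature are

$$
\begin{aligned}
&\Omega^0{}_i=\Phi_i\,dt,\qquad \Omega^i{}_j=\Psi_i\,dx^j-\Psi_j\,dx^i,\qquad \mathcal R_{0i0j}=\Phi_{ij},\\
&\mathcal R_{ikjl}=\delta_{ij}\Psi_{kl}+\delta_{kl}\Psi_{ij}-\delta_{il}\Psi_{kj}-\delta_{kj}\Psi_{il}.
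\end{aligned} \tag{7}
$$

With $W\equiv(\Phi+\Psi)/2$, the scalar wave operator gives $\Box e^{i\theta}=[-4\omega^2W+i\omega(\Phi_z-\Psi_z)]e^{i\theta}$. The connection is divergence-free, so each frame index adds only a term $2\Omega^\alpha\partial_\alpha$ to $\Box$. Equation (3) becomes

$$
\begin{aligned}
(\nabla^2+\omega^2)H_{00}&=-2\Phi_{kl}h_{kl}+S_{00},\\
(\nabla^2+\omega^2)H_{0i}&=2i\omega\Phi_kh_{ki}+S_{0i},\\
(\nabla^2+\omega^2)H_{ij}&=\left[4\omega^2W-i\omega(\Phi_z-\Psi_z)\right]h_{ij}+2\partial_i(\Psi_kh_{kj})+2\partial_j(\Psi_kh_{ki})-2\delta_{ij}\Psi_{kl}h_{kl}+S_{ij}.
\end{aligned} \tag{8}
$$

Here $S_{\mu\nu}$ is evaluated on $h_{ij}$ and on the scalar and fluid perturbations that it drives at order $G^0$.

### B. Observable strain

A detector responds to the tidal tensor $\mathcal R_{0i0j}$. We place it at rest in the coordinates of the incident wave and define the strain $\mathcal H_{ij}=2\,\delta\mathcal R_{0i0j}/\omega_{\rm loc}^2$, where $\omega_{\rm loc}=\omega(1-\Phi)$. Changes of gauge, worldline or triad of order $Gh$ leave $\mathcal H_{ij}$ unchanged, because the Minkowski curvature vanishes.

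There are two contributions. The $O(G)$ part of $H_{\mu\nu}$ enters through the flat linearized Riemann tensor. The incident wave enters through $\mathcal R_{0i0j}=-\ddot g_{ij}/2N^2+D_iD_jN/N$, with lapse $N=1+\Phi$, spatial metric $g_{ij}=(1-2\Psi)(\delta_{ij}+h_{ij})$ and triad $(1+\Psi)(\delta_{ij}-h_{ij}/2)$. Their sum is

$$
\mathcal H_{ij}=H_{ij}-\frac i\omega(\partial_iH_{0j}+\partial_jH_{0i})+\frac1{\omega^2}\Big[-\partial_i\partial_jH_{00}+\Phi_k\partial_kh_{ij}-\partial_i(\Phi_kh_{kj})-\partial_j(\Phi_kh_{ki})\Big]. \tag{9}
$$

The amplification factor is the component along the incident polarization,

$$
F=e^{-i\theta}\,\bar m^i\bar m^j\mathcal H_{ij}. \tag{10}
$$

We write the $1/\omega$ term in its high-frequency expansion as $i\psi$. Thus $\psi$ is the LID phase, and the LID parameter of [4, 5] for a lens of mass $M$ is $\beta=GMf\psi$.

## III. GW propagation in symmetron gravity

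### A. Jordan frame description

Matter couples to $g^{\rm J}_{\mu\nu}=A^2g_{\mu\nu}$. In orthonormal components, the Weyl tensor and the trace-free (TF) tidal tensor transform as

$$
C^{\rm J}_{\mu\nu\alpha\beta}=A^{-2}C_{\mu\nu\alpha\beta}, \tag{11}
$$

$$
[\mathcal R^{\rm J}_{0i0j}]^{\rm TF}=A^{-2}\left[\mathcal R_{0i0j}-A\nabla_i\nabla_jA^{-1}\right]^{\rm TF}. \tag{12}
$$

These identities are exact and involve $A$ only at the detector. The factor $A^{-2}$ cancels in the strain against the rescaling of $\omega_{\rm loc}^2$. At order $G^0$ the Einstein metric is an undisturbed plane wave. The Jordan-frame Weyl tensor therefore shows no dispersion, reflection or shadow at that order, however large $A$ is. This extends to all frequencies the geometric-optics observation that the coupling acts only at the endpoints of a ray [14].

The mass matrix of MGZ contains derivatives of $A$ that are not suppressed by $M_{\rm P}$. A consistent Jordan-frame background contains such terms too, since for small $\ln A$ its potentials are $\Phi+\ln A$ and $\Psi-\ln A$. MGZ use the Newtonian potential of the matter alone, which violates the background equations by terms $\partial_i\partial_j\ln A$. We regard this as the likely origin of our disagreement with them, although we have not repeated their numerical integration.

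### B. Scalar field solutions

The symmetron has

$$
A=1+\frac{\phi^2}{2M_s^2},\qquad V=\frac\lambda4(\phi^2-\phi_0^2)^2,\qquad \phi_0=\frac{\mu}{\sqrt\lambda}. \tag{13}
$$

Inside a homogeneous body of radius $R$ the scalar mass is $m_{\rm in}\simeq\sqrt\rho/M_s$. For $\mu R\ll1\ll m_{\rm in}R$, the thin-shell solution is [1]

$$
\phi\simeq\frac{\phi_0}{m_{\rm in}R}\,e^{-m_{\rm in}(R-r)}\quad(r<R),\qquad \phi\simeq\phi_0\left(1-\frac Rr\right)\quad(R<r\ll\mu^{-1}). \tag{14}
$$

Its energy is $2\pi\phi_0^2R$. As a fraction of the lens mass, this is

$$
\zeta\equiv\frac{2\pi\phi_0^2R}{M}\simeq\left(\frac{\phi_0}{1.3\times10^{14}\,{\rm GeV}}\right)^2\quad\text{for the Earth}. \tag{15}
$$

Within the matter $A-1\lesssim\zeta/3$. The profile is therefore consistent for $\zeta\ll1$, even when $\phi_0\gg M_s$.

## IV. Dispersion induced by an extended lens

### A. General Relativity

At order $G^0$, dust at rest in the incident wave stays at rest and keeps its density. The pressure that supports the lens is itself $O(G)$. Hence $S_{\mu\nu}=0$ and $\Phi=\Psi$ at the order we need. Neglecting the next order requires $\omega^2\gg G\rho$, as well as weak lensing.

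#### 1. Solution at finite frequency

Define $L=\nabla^2+2i\omega\partial_z$, so that $(\nabla^2+\omega^2)(\chi e^{i\theta})=e^{i\theta}L\chi$. The outgoing solution of $L\chi=\Phi$ is a superposition of first-order Coulomb waves [6],

$$
\chi(\mathbf x)=-\frac{iG}{2\omega}\int d^3x'\rho(\mathbf x')\left[\ln\eta+E_1(-i\omega\eta)\right],\qquad \eta=|\mathbf x-\mathbf x'|-(z-z'). \tag{16}
$$

Here $E_1$ is the exponential integral, and the unit of length in the logarithm sets an overall phase. To verify Eq. (16), note that any function $k(\eta)$ obeys $Lk=2[(\eta k')'-i\omega\eta k']/|\mathbf x-\mathbf x'|$. The kernel has $\eta k'=-(iG/2\omega)(1-e^{i\omega\eta})$, so $Lk=-G/|\mathbf x-\mathbf x'|$.

Every source in Eq. (8) is a constant-coefficient differential operator acting on $\Phi e^{i\theta}$. Setting

$$
w=\chi e^{i\theta},\qquad v_i=m_i\,(\mathbf m\cdot\nabla)w,\qquad s=(\mathbf m\cdot\nabla)^2w,
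$$

we can read off the solution:

$$
H_{00}=-2s,\qquad H_{0i}=2i\omega v_i,\qquad H_{ij}=(1+4\omega^2\chi)h_{ij}+2\partial_iv_j+2\partial_jv_i-2s\,\delta_{ij}. \tag{17}
$$

It is traceless because $\partial_iv_i=s$. The flat divergence of its $O(G)$ part has no time component, and its spatial component is $2\Phi_kh_{kj}$. The connection (7) contributes $-2\Phi_kh_{kj}$, so the gauge condition holds. Equation (9) gives

$$
\boxed{\begin{aligned}
\mathcal H_{ij}={}&\left(1+4\omega^2\chi+\frac{i\Phi_z}{\omega}\right)h_{ij}+4(\partial_iv_j+\partial_jv_i)+2\left(\frac{\partial_i\partial_j}{\omega^2}-\delta_{ij}\right)s\\
&-\frac{1}{\omega^2}\left[\partial_i(\Phi_kh_{kj})+\partial_j(\Phi_kh_{ki})\right].
\end{aligned}} \tag{18}
$$

This holds inside and outside the lens, for any $\omega R$ and any scattering angle. Contracting it with a detector tensor gives the lensed antenna pattern. Using $2(\mathbf m\cdot\nabla)(\bar{\mathbf m}\cdot\nabla)=\nabla_\perp^2\equiv\partial_x^2+\partial_y^2$, we also find

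$$
F=1+\left(4\omega^2+4\nabla_\perp^2+\frac{\nabla_\perp^4}{2\omega^2}\right)\chi+\frac{i\Phi_z}{\omega}-\frac{\nabla_\perp^2\Phi}{\omega^2}. \tag{19}
$$

The result passes three checks.

First, $(\nabla^2+\omega^2)s=\Phi_{kl}h_{kl}$ implies $\mathcal H_{ii}=0$. The field equation requires this, since $\delta\rho=0$.

Second, far from a point mass, at scattering angle $\vartheta$, the outgoing part of $4\omega^2w$ has amplitude $GM/\sin^2(\vartheta/2)$. The derivatives in Eq. (18) then form the transverse-traceless projector. This reproduces the known cross section [6], $G^2M^2[\cos^8(\vartheta/2)+\sin^8(\vartheta/2)]/\sin^4(\vartheta/2)$.

Third, consider the exterior of a homogeneous sphere with $\omega r\ll1$. There $\chi\simeq-\frac12GM(r+R^2/5r-z)$ plus a constant. On the $z$ axis, Eq. (19) reduces to

$$
F-1\simeq-\frac{6GMR^2}{5\omega^2|z|^5}. \tag{20}
$$

This is the Newtonian tide of the quadrupole $MR^2h_{ij}/5$ that the wave induces in a freely falling ball.

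The Moon at 1 Hz has $\omega R\simeq0.04$ and lies in this last regime. Its leading effect is an amplitude change, equal to $-3\times10^{-8}$ on the surface for a source at the zenith. A $1/f$ phase does not describe it.

#### 2. Short-wave limit

Let $I=\int_{-\infty}^zdz'$ denote integration along the ray. Iterating the equation $2i\omega\partial_z=L-\nabla^2$ on smooth sources gives the asymptotic series

$$
L^{-1}=\frac{I}{2i\omega}+\frac{I^2\nabla^2}{4\omega^2}+\frac{iI^3\nabla^4}{8\omega^3}+\dots \tag{21}
$$

In Eq. (19), the terms of order $\omega$ and $\omega^0$ are the Shapiro phase $-2i\omega I\Phi$ and the convergence $4\pi GI^2\rho$. The next order gives $\omega\psi=\frac12I^3\nabla^4\Phi-2I\nabla_\perp^2\Phi+\Phi_z$. With $\nabla_\perp^2=\nabla^2-\partial_z^2$ and the Poisson equation, this becomes

$$
\boxed{\omega\psi=-6\pi G\int_{-\infty}^z\rho\,dz'+\pi G\,\nabla_\perp^2\int_{-\infty}^z(z-z')^2\rho\,dz'+3\Phi_z .} \tag{22}
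$$

The second term describes diffraction and is known from scalar waves [7, 8]. For a scalar wave, the first coefficient would be $+2\pi G$ and the last term would be absent. Spin therefore matters already at order $G/\omega$.

Now take a homogeneous sphere, a ray with impact parameter $b<R$, and a detector at $z\ge z_L\equiv\sqrt{R^2-b^2}$. The expansion requires $z/\omega\ll(R-b)^2$. Reflections from the density jump are of higher order: away from the ray, one integration by parts in Eq. (16) leaves a contribution to $F$ equal to $1/\omega$ times an oscillatory surface integral.

We have $I\rho=2\rho z_L$ and $I^3\rho=\rho(z^2z_L+z_L^3/3)$. The transverse derivatives are $\nabla_\perp^2z_L=-(R^2+z_L^2)/z_L^3$ and $\nabla_\perp^2z_L^3=3R^2/z_L-9z_L$. Therefore

$$
\beta=\frac{3(GM)^2}{4\pi R^3}\left[\frac{R^2}{z_L}-9z_L-\frac{z^2(R^2+z_L^2)}{z_L^3}+\frac{2R^3z}{(b^2+z^2)^{3/2}}\right]. \tag{23}
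$$

MGZ give $\beta=4(GM/R)^2\sqrt{1-b^2/R^2}$. We recover this dependence on $b$ at the exit point $z=z_L$, with coefficient $-6/\pi$. For a distant detector the diffraction term dominates, and the phase is larger by a factor of order $(z/R)^2$.

For a surface detector and a source at zenith angle $\iota$, the result is

$$
\psi=-\frac{GM}{R^2\omega}|\cos\iota|\times\begin{cases}3,&\text{source above the horizon},\\ 12,&\text{source below the horizon}.\end{cases} \tag{24}
$$

For the Earth this gives $|\psi|\lesssim6\times10^{-10}\,(100\,{\rm Hz}/f)$. At 100 Hz, $\omega R\simeq13$ is only moderately large, so precise values should be taken from Eq. (19).

### B. Symmetron gravity

We now allow any $A$ and $V$, and take $\omega\to\infty$ for a fixed smooth spherical lens. At order $G^0$ the scalar perturbation obeys $(\nabla^2+\omega^2)\delta\phi=h_{ij}\partial_i\partial_j\phi$, up to terms proportional to $\delta\phi$ and $\delta\rho$. Equation (21) gives $\delta\phi=e^{i\theta}O(\omega^{-1})$. The resulting force on the fluid is $O(1)$ and is not resonant with sound waves. The fluid displacement is then $O(\omega^{-2})$, and $\delta\rho$, $\delta p$ and $\delta u_i$ are $O(\omega^{-1})$.

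It follows that $S_{00}$ and $S_{0i}$ are $O(1)$. By Eqs. (9) and (21), they contribute at most $O(\omega^{-2})$ to $F$. As also noted in [13], the large derivative of $\delta\phi$ is along the ray and drops out of the transverse projection. Thus

$$
\bar m^i\bar m^jS_{ij}=8\pi G|\nabla_\perp\phi|^2e^{i\theta}+O(\omega^{-1}).
$$

In $F$, the gradient terms in the source of $H_{ij}$ contribute $2L^{-1}\nabla_\perp^2\Psi$, and $H_{0i}$ contributes $2L^{-1}\nabla_\perp^2\Phi$. Altogether,

$$
F=1+L^{-1}\left[4\omega^2W+4\nabla_\perp^2W-i\omega(\Phi_z-\Psi_z)+8\pi G|\nabla_\perp\phi|^2\right]+\frac{i\Phi_z}{\omega}+O(\omega^{-2}). \tag{25}
$$

Its $1/\omega$ term gives the Einstein-frame phase

$$
\omega\psi=\tfrac12I^3\nabla^4W-2I\nabla_\perp^2W-\tfrac14I\nabla^2(\Phi-\Psi)-4\pi GI|\nabla_\perp\phi|^2+\Phi_z .
$$

In the Jordan frame, the perturbed Christoffel symbol in Eq. (12) adds $\frac12\partial_k\ln A\,\partial_kh_{ij}$ to the transverse tidal tensor. This adds $\partial_z\ln A$ to $\omega\psi$. We omit the $O(G)$ correction to this local term. Using $\nabla^2W=4\pi G(\varepsilon+P/2)$ and $\nabla^2(\Phi-\Psi)=4\pi GP$, we obtain

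$$
\boxed{\begin{aligned}
\omega\psi={}&-2\pi G\int_{-\infty}^z\left(3\varepsilon+2P+2|\nabla_\perp\phi|^2\right)dz'+\pi G\,\nabla_\perp^2\int_{-\infty}^z(z-z')^2\left(\varepsilon+\frac P2\right)dz'\\
&+\partial_z\left(2\Phi+\Psi+\ln A\right)\Big|_{\rm detector}.
\end{aligned}} \tag{26}
$$

This formula accounts for both parities, the induced scalar wave and the motion of the fluid. It is the same for the two helicities and reduces to Eq. (22) in GR.

No derivative of $A$ is integrated along the ray. The explicit term in $A$ is the fifth-force acceleration at the detector, and its contribution to $\psi$ is that acceleration divided by $\omega$. If it is no larger than terrestrial gravity, it contributes at most about $5\times10^{-11}$ at 100 Hz. For the profile (14), the scalar contributions to the integrands are at most of order $\phi_0^2/R^2\sim\zeta\rho$. On rays that cross the body without grazing it, they change the GR terms by a fraction of order $\zeta$.

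Rays that miss the body can be treated in closed form. For $\phi=\phi_0-q/r$ and negligible $V$, we have $\varepsilon=-P=q^2/2r^4$ and $|\nabla_\perp\phi|^2=q^2b^2/r^6$. The required integrals along the whole ray are

$$
\int\frac{dz}{r^4}=\frac{\pi}{2b^3},\qquad\int\frac{z^2\,dz}{r^4}=\frac{\pi}{2b},\qquad\int\frac{b^2\,dz}{r^6}=\frac{3\pi}{8b^3}.
$$

For $z\gg b$ and $z/\omega\ll(b-R)^2$, the accumulated phase is

$$
\psi_\phi=\frac{3\pi}{64}\frac{q^2}{M_{\rm P}^2\,\omega b^3}\left(\frac{3z^2}{b^2}-5\right). \tag{27}
$$

For the symmetron, $q=\phi_0R$ and $b\ll\mu^{-1}$, so the result is independent of $M_s$ at fixed $\phi_0$. Equation (27) also applies to the massless model of [13]. It shows that the observable phase is nonzero at second order in the scalar charge, a point left open there.

## V. Critical frequency and GW blocking by near-field lenses

Equation (26) does not cover the Earth when $m_{\rm in}\gtrsim\omega$, and a short-wave series cannot exclude a low-frequency cutoff. We therefore derive two bounds that hold at any wavelength.

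### A. A nonperturbative bound on scattering

Consider an exact static spherical solution of the theory (1), with a regular center and no horizon. In isotropic coordinates its metric is $-N^2dt^2+Q^2d\mathbf x^2$. We assume that $N$ and $Q$ have bounded second derivatives, which allows density jumps.

Take any regular linear perturbation of frequency $\omega\neq0$, with arbitrary tensor, scalar and fluid content. The radial magnetic Weyl component $\mathcal B=C_{\hat t\hat r\hat\vartheta\hat\varphi}$ vanishes in the background, so its perturbation is gauge invariant. Its Jordan-frame value is $\mathcal B/A^2$. Define

$$
X=N^{1/2}Q^{5/2}r^2\mathcal B,\qquad n=\frac QN,\qquad\gamma=N^{1/2}Q^{-3/2}. \tag{28}
$$

Appendix A shows that the axial equation of [15] is equivalent to the flat three-dimensional equation

$$
(\nabla^2+\omega^2)X=\mathcal VX,\qquad\mathcal V=U-\omega^2(n^2-1),\qquad U=\frac{\gamma''-2\gamma'/r}{\gamma}. \tag{29}
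$$

This is exact in $G$, $A$ and $V$. The potential depends only on the Einstein-frame metric, and it is the same for every multipole.

Enclose the lens in a ball of radius $r_0$, and write

$$
X(\mathbf x)=X_{\rm in}(\mathbf x)-\int_{r'<r_0}d^3x'\,\frac{e^{i\omega|\mathbf x-\mathbf x'|}}{4\pi|\mathbf x-\mathbf x'|}\,\mathcal V(r')X(\mathbf x'). \tag{30}
$$

The last term is the outgoing wave scattered by everything in the ball. By Eq. (29), $X_{\rm in}$ solves the free Helmholtz equation there. It is the wave incident on the ball from outside.

We now use the classical estimate for the Born series [16]. The angular average of $1/|\mathbf x-\mathbf x'|$ is $1/\max(r,r')\le1/r'$. Let $\|\cdot\|_\infty$ be the supremum over the ball and let $\kappa=\int_0^{r_0}|\mathcal V|\,r\,dr$. Then

$$
\|X-X_{\rm in}\|_\infty\le\kappa\|X\|_\infty\le\kappa\|X_{\rm in}\|_\infty+\kappa\|X-X_{\rm in}\|_\infty .
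$$

For $\kappa<1$, it follows that

$$
\boxed{\|X-X_{\rm in}\|_\infty\le\frac{\kappa}{1-\kappa}\,\|X_{\rm in}\|_\infty .} \tag{31}
$$

A reflector must cancel the incident curvature in its interior. For a circularly polarized plane wave, $|X_{\rm in}|\propto x^2+y^2$, which is nonzero everywhere off the axis. With $r_0$ of order $R$, Eq. (31) forbids this cancellation when $\kappa\ll1$. The polar and scalar modes cannot change the conclusion, because $\mathcal B$ is a component of the curvature of the complete wave.

It remains to evaluate $\kappa$. Assume $V\ge0$, as in Eq. (13), and $|p|\le\rho$. The total radial and tangential pressures then obey $|p_r|,|p_t|\le\varepsilon$. Let $\mathcal M(r)$ be the enclosed energy, $M$ its total value including the scalar field, and $\Psi_c=-\Psi(0)$.

For a weakly gravitating background, $\ln\gamma=(\Phi+3\Psi)/2$, $\Psi'=G\mathcal M/r^2$ and $\Phi'=\Psi'+4\pi Grp_r$. These give

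$$
U=2\pi G(4\varepsilon+2p_t-3p_r)-\frac{8G\mathcal M}{r^3},\qquad n^2-1=-2(\Phi+\Psi). \tag{32}
$$

Hence $|U|\le18\pi G\varepsilon+8G\mathcal M/r^3$. The two terms are integrated using

$$
\Psi_c=4\pi G\int_0^\infty\varepsilon\,r\,dr=\int_0^\infty\frac{G\mathcal M}{r^2}\,dr .
$$

Also, $|\Psi|=G\mathcal M/r+4\pi G\int_r^\infty\varepsilon\,r'dr'\le GM/r$, and integrating $\Phi'$ gives $|\Phi|\le2|\Psi|$. Up to relative corrections of order $\Psi_c$,

$$
\boxed{\kappa\le\frac{25}{2}\Psi_c+6\,GM\omega^2r_0 .} \tag{33}
$$

The parameters $M_s$, $\mu$ and $\lambda$ enter only through the mass distribution. Moreover, the bound decreases as the frequency is lowered, so there is no cutoff. Taking $r_0=2R$ and $\zeta\ll1$, we find

$$
\kappa_{\rm Earth}\lesssim2\times10^{-8}+1.5\times10^{-6}\left(\frac{f}{100\,{\rm Hz}}\right)^2,\qquad\kappa_{\rm Moon}\lesssim10^{-9}\quad(f\le1\,{\rm Hz}). \tag{34}
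$$

For the terrestrial bound to reach unity at 100 Hz, the scalar field would have to raise the mass of the Earth by a factor of several hundred thousand.

### B. Conversion into scalar waves

Polar modes can transfer energy to scalar waves and to resonances of the fluid. We bound this loss at leading order in $G$, for any polarization and for a lens of any shape.

At order $G^0$, let $Y=(\delta\phi,\boldsymbol\xi)$ collect the scalar perturbation and the fluid displacement. To the order needed, the fluid action depends on the spatial metric only through its determinant, which a traceless wave leaves unchanged. The wave therefore drives only the scalar component:

$$
\ddot Y+KY=(J,\mathbf 0),\qquad J=-h_{ij}(t-z)\,\partial_i\partial_j\phi . \tag{35}
$$

The operator $K$ contains the scalar mass and all scalar–fluid couplings. It is symmetric in the kinetic-energy inner product. We assume that the lens is stable, meaning $K\ge0$.

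Let $\|\cdot\|$ be the spatial $L^2$ norm. The energy $\mathcal E$ of the perturbation satisfies $\mathcal E\ge\frac12\|\delta\dot\phi\|^2$, and so

$$
\dot{\mathcal E}=\int J\,\delta\dot\phi\,d^3x\le\sqrt{2\mathcal E}\,\|J\|.
$$

We integrate this from an unexcited state and apply the Cauchy–Schwarz inequality. For any $\tau>0$,

$$
\mathcal E\le\frac12\left(\int\|J\|\,dt\right)^2\le\frac{\pi\tau}{2}\int\left(1+\frac{t^2}{\tau^2}\right)\|J\|^2dt .
$$

Take a real pulse supported in $|t-z|\le T/2$, on which $t^2\le2z^2+T^2/2$. Choose $\tau^2=2\langle z^2\rangle+T^2/2$, where the average is weighted by $(\partial_i\partial_j\phi)^2$. We have $J^2\le h_{ij}h_{ij}(\partial_k\partial_l\phi)^2$ and $\int(\partial_k\partial_l\phi)^2d^3x=\|\nabla^2\phi\|^2$. Therefore

$$
\mathcal E\le\pi\tau\|\nabla^2\phi\|^2\int h_{ij}h_{ij}\,dt .
$$

The incident energy per unit area is $\frac14M_{\rm P}^2\bar\omega^2\int h_{ij}h_{ij}\,dt$, where $\bar\omega$ is the root-mean-square frequency of the pulse. The absorption cross section obeys

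$$
\boxed{\sigma_{\rm abs}\le\frac{4\pi\tau}{M_{\rm P}^2\,\bar\omega^2}\int(\nabla^2\phi)^2\,d^3x .} \tag{36}
$$

Elastic cross sections start at order $G^2$, so this bounds the entire loss at order $G$. Absorption of impulsive fronts by matter is studied in [17].

For the profile (14), $\|\nabla^2\phi\|^2\simeq2\pi m_{\rm in}\phi_0^2$. A one-second pulse at 100 Hz crossing the Earth then has

$$
\frac{\sigma_{\rm abs}}{\pi R^2}\lesssim1.3\times10^{-13}\left(\frac{\phi_0}{M_s}\right)^2\left(\frac{M_s}{10^9\,{\rm GeV}}\right). \tag{37}
$$

For $\phi_0\lesssim M_s$ this is negligible throughout the thin-shell range $M_s\ll10^{14}$ GeV. It becomes weaker for $\phi_0\gg M_s$, where Eqs. (31) and (33) still apply.

## VI. Conclusions and outlook

We have treated GW propagation through extended lenses at finite frequency, in GR and in conformally coupled scalar-tensor theories. Our results are:

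- **The near field in GR is explicit.** Equation (18) gives the tidal tensor at first order in $G$, for any $\omega R$ and any detector position. Its short-wave limit corrects the LID parameter of a homogeneous sphere.
- **Screening does not enhance the accumulated LID phase.** Equation (26) holds for any coupling and potential. For a thin-shell symmetron, the correction to GR is set by the fraction of the lens mass stored in the scalar field.
- **Weakly gravitating spherical lenses have no critical frequency.** Equations (31) and (33) exclude blocking by the Earth or the Moon. Detecting GWs through the Earth therefore does not exclude the symmetron region identified in [5].
- **Conversion losses are bounded.** Equation (36) limits the energy transferred to scalar and fluid modes, including resonant ones.

We modeled the lens as a static perfect fluid, without rotation, elasticity or the mechanical response of the instrument. The nonperturbative bound controls one curvature component, relative to the wave that reaches the radius $r_0$. That suffices to exclude blocking, but our statements about the polar components are perturbative in $G$.

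The action (1) also includes the chameleon, Brans–Dicke theory and $f(R)$ gravity in its scalar-tensor form. A large accumulated LID from a weak lens must therefore be sought outside this class, for example in derivative couplings that a conformal transformation cannot remove.

## Appendix A: Equation for the magnetic curvature

The axial master equation is due to Gerlach and Sengupta [15], and its relation to the Weyl tensor is given in [18]. Axial modes of scalar-tensor stars are treated in [19]. We derive the form needed in Sec. V.

By spherical symmetry, it is enough to consider axisymmetric multipoles. Polar perturbations are even under $\varphi\to-\varphi$, whereas $\mathcal B$ is odd, so they do not contribute to it. In Regge–Wheeler gauge, an axial perturbation has the form

$$
ds^2=g_{ab}dx^adx^b+\varrho^2d\vartheta^2+\varrho^2\sin^2\vartheta\,(d\varphi+\mathcal A)^2,\qquad\mathcal A=P_\ell'(\cos\vartheta)\,\alpha_adx^a, \tag{A1}
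$$

where $a,b\in\{t,r\}$ and $\varrho=Qr$. The scalars $\phi$, $\rho$ and $p$ are unperturbed. Conservation of angular momentum gives $\partial_t[(\rho+p)u_\varphi]=0$, so $u_\varphi=0$ for $\omega\ne0$.

Equation (2) then implies that $\mathcal R^\mu{}_\varphi$ is parallel to $\partial_\varphi$. By the Killing identity, this is equivalent to $D_\alpha[\varrho^3\sin^3\vartheta\,(d\mathcal A)^{\alpha\beta}]=0$ on the three-dimensional space $(t,r,\vartheta)$. Write $(d\alpha)_{ab}=\Pi\epsilon_{ab}$, and use

$$
\partial_\vartheta(\sin^3\vartheta\,\partial_\vartheta P'_\ell)=-(\ell-1)(\ell+2)\sin^3\vartheta\,P'_\ell .
$$

The $a$ components become $\epsilon_{ba}\nabla^b(\varrho^4\Pi)=(\ell-1)(\ell+2)\varrho^2\alpha_a$. For $\ell=1$ this makes $\Pi$ stationary, and there is no axial $\ell=0$ mode. For $\ell\ge2$, dividing by $\varrho^2$ and taking the curl gives

$$
\nabla^a\left[\varrho^{-2}\nabla_a(\varrho^4\Pi)\right]=(\ell-1)(\ell+2)\Pi . \tag{A2}
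$$

The four indices of $\mathcal B$ are distinct, so it equals the corresponding Riemann component. Up to an orientation sign, the metric (A1) gives

$$
\mathcal B=\frac{\Pi}{2\sin\vartheta}\,\partial_\vartheta(\sin^2\vartheta\,P'_\ell)=\frac12\ell(\ell+1)\,\Pi\,P_\ell . \tag{A3}
$$

In isotropic coordinates, with $Z=\varrho^4\Pi$, Eq. (A2) reads

$$
\frac{r^2}{\gamma^2}\left(\frac{\gamma^2}{r^2}Z'\right)'+\left[n^2\omega^2-\frac{(\ell-1)(\ell+2)}{r^2}\right]Z=0 .
$$

Set $y_\ell=\gamma Z/r$ and use $(\gamma/r)''/(\gamma/r)=U+2/r^2$. Then

$$
y_\ell''+\left[n^2\omega^2-\frac{\ell(\ell+1)}{r^2}-U\right]y_\ell=0 . \tag{A4}
$$

This is the radial equation of Eq. (29) for the function $y_\ell/r=N^{1/2}Q^{5/2}r^2\Pi$. By Eq. (A3), that function is a constant multiple of the corresponding multipole of $X$. Summing over multipoles proves Eq. (29).

## References

[1] K. Hinterbichler and J. Khoury, Phys. Rev. Lett. **104**, 231301 (2010).

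[2] G. Cusin and M. Lagos, Phys. Rev. D **101**, 044041 (2020).

[3] C. Dalang, G. Cusin and M. Lagos, Phys. Rev. D **105**, 024005 (2022).

[4] N. Menadeo and M. Zumalacárregui, arXiv:2411.07164.

[5] N. Menadeo, S. Giardino and M. Zumalacárregui, arXiv:2511.08023.

[6] P. C. Peters, Phys. Rev. D **9**, 2207 (1974); Phys. Rev. D **13**, 775 (1976).

[7] R. Takahashi, Astron. Astrophys. **423**, 787 (2004).

[8] E. Bruyère and C. Pitrou, arXiv:2601.10239.

[9] M. Carrillo González, A. Heavens and L. Whiteway, arXiv:2607.05491.

[10] Z. Li, S. Hou and W. Zhao, arXiv:2607.24091.

[11] A. P. Shanmugaraj, R. Haas, E. Schnetter and S. M. Koksbang, arXiv:2606.30149.

[12] A. Garoffolo and G. Tasinato, arXiv:2605.21584.

[13] Z. F. Gao et al., arXiv:2611.17840.

[14] C. Dalang and L. Lombriser, arXiv:1906.12333; C. Dalang, P. Fleury and L. Lombriser, Phys. Rev. D **103**, 064075 (2021).

[15] U. H. Gerlach and U. K. Sengupta, Phys. Rev. D **19**, 2268 (1979).

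[16] R. Jost and A. Pais, Phys. Rev. **82**, 840 (1951).

[17] *Absorption of impulsive gravitational fronts by matter and by black holes*, arXiv:2612.16383.

[18] R. H. Price, Phys. Rev. D **5**, 2439 (1972); B. C. Nolan, arXiv:gr-qc/0406048.

[19] H. Sotani and K. D. Kokkotas, Phys. Rev. D **71**, 124038 (2005).
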